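\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bu}{\mathbf u}
\newcommand{\p}{\partial}

\begin{document}
\title{Reflected pulses and echo waves of the FitzHugh-Nagumo equations on cylindrical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the shape of an axon can by itself reflect a nerve impulse. For the FitzHugh-Nagumo equations with weakly excitable kinetics, we find cylinders with a slight, gradual widening that splits an incoming pulse into a transmitted and a reflected pulse.

We deduce that a long, slightly narrowed segment carries a time-periodic solution which emits pulses alternately to the left and to the right, and that a suitably warped cylinder traps a single pulse for all time.
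\end{abstract}

\section{Introduction}

On a surface $\cS$ representing the membrane of an axon, the FitzHugh-Nagumo system \cite{FH,Nag} reads
\begin{equation}\label{FHN}
\begin{split}
\p_tu&=\Delta_{\cS}u+f(u)-w,\\
\p_tw&=\eps(u-\gamma w),
\end{split}
\end{equation}
where $f(u)=u(1-u)(u-\alpha)$, $0<\alpha<\frac12$, and $\eps,\gamma>0$. We write $\bu=(u,w)$.

On the line, Eq.~\eqref{FHN} has a fast and a slow traveling pulse when $\eps$ is small (Hastings \cite{Has}, Carpenter \cite{Car}). The fast pulse is stable (Jones \cite{Jon}, Yanagida \cite{Yan}), and the two families are connected when $\alpha$ is near $\frac12$ (Krupa, Sandstede and Szmolyan \cite{KSS}). Talidou, Burchard and Sigal \cite{TBS} posed the system on warped cylinders. They proved that a solution which starts near the fast pulse remains near its translates, provided the radius is small and sufficiently close to a constant.

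A stronger change of radius can alter the number of pulses. One possibility is that the pulse is blocked. There are rigorous results on block for scalar fronts (Lewis and Keener \cite{LK}, Berestycki, Bouhours and Chapuisat \cite{BBC}) and for the system (Pauwelussen \cite{Pau}, Courdurier and Paduro \cite{CP}). They rest on stationary barriers.

The other possibility is \textbf{reflection}: the pulse crosses a widening, and a second pulse travels back along the fiber. Reflection occurs in neurons \cite{HCL,Bac} and is thought to initiate cardiac arrhythmias (see \cite{DL}). It was found in simulations by Goldstein and Rall \cite{GR} in 1974, and studied further by Zhou and Bell \cite{ZB}. Ermentrout and Rinzel \cite{ER} used a two-cell model and computations to link it to a \textbf{one-dimensional spiral wave}, a periodic solution that sheds pulses to the two sides in turn. Cytrynbaum and Lewis \cite{CL} and Dodson and Lewis \cite{DL} gave numerical evidence that the unstable manifold of the slow pulse decides whether reflections occur. Rebounding pulses and pulse generators have also been computed and analyzed in models with inhomogeneous kinetics \cite{NTYU,YNT}. To our knowledge, there has been no proof that a change of radius reflects a FitzHugh-Nagumo pulse.

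In this paper the kinetics are the same at every point, and only the radius varies. For $\alpha$ near $\frac12$ and a corresponding range of $\eps$, we show that
\begin{enumerate}[{\em (i)}]
\item between the widenings that transmit the pulse and those that block it lies an interval of widenings that reflect it;
\item two such widenings facing each other anchor a one-dimensional spiral wave;
\item on a suitable cylinder, one incoming pulse starts an echo that never stops.
\end{enumerate}

\subsection{Main results}

Let $\cS_\rho$ be a surface of revolution with radius $\rho(x)\le1$, where $x\in\R$ is arclength along a meridian. Then $\Delta_{\cS_\rho}=\p_x^2+b\,\p_x+\rho^{-2}\p_\theta^2$ with $b=\rho'/\rho$, and axisymmetric solutions satisfy
\begin{equation}\label{cable}
u_t=u_{xx}+b(x)u_x+f(u)-w,\qquad w_t=\eps(u-\gamma w).
\end{equation}
Fix $0<\gamma\le10$ and $0<k<\frac18$. For small $\mu>0$, set
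\begin{equation}\label{param}
\alpha=\tfrac12-\mu,\qquad \eps=\frac{k\mu^2}{6\log(6/\mu)},\qquad
\nu=\sqrt2\,\mu,\qquad L=\sqrt2\log(6/\mu).
\end{equation}
Here $\nu$ is the speed of the Nagumo front and $L$ is, to leading order, the width of the critical nucleus. Let $g$ be any smooth function that vanishes outside $(0,1)$, increases strictly to the value $g(z_0)=1$, and then decreases strictly. The \textbf{ramp} of slope $\beta\in[-1,1]$ is given by
$$b_\beta(x):=\nu\beta\,g(x/L^2).$$
The corresponding radius equals a constant $R\le\frac12$ for $x\le0$ and another constant for $x\ge L^2$. It satisfies $R^{-1}\|\rho-R\|_{C^2}=O(\mu\log^2\mu)$.

\begin{theorem}[Transmission, block, and reflection]\label{thm:refl}
Let $\beta_c:=1-\frac k2$ and $0<\delta<\frac k2$. If $\mu$ is sufficiently small, the straight cylinder carries a pulse $\Phi(x-c_ft)$ with $c_f=\nu(1+o(1))$. For each ramp $b_\beta$, Eq.~\eqref{cable} has an \textbf{incoming solution} $\bu^\beta$, unique up to time translation, that is uniformly asymptotic as $t\to-\infty$ to a translate of $\Phi$ arriving from $x=-\infty$. As $t\to+\infty$, the following limits hold uniformly in $x$, for functions $p_\pm$ with $\dot p_\pm\to c_f$.
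\begin{enumerate}[(i)]
\item If $\beta\le\beta_c-\delta$, then $\bu^\beta-\Phi(x-p_+(t))\to0$.
\item If $\beta\ge\beta_c+\delta$, then $\bu^\beta\to0$.
\item For all $\beta$ in a nonempty interval $(\beta_0,\beta_*)\subset(\beta_c-\delta,\beta_c+\delta)$,
\begin{equation}\label{reflection}
\bu^\beta(x,t)-\Phi(x-p_+(t))-\Phi(-x-p_-(t))\to0.
\end{equation}
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:refl} is proved in Sections~\ref{sec:fast}--\ref{sec:split}. For the next two results, fix a small $\mu$ and a slope $\beta\in(\beta_0,\beta_*)$. In their statements, $o(1)$ refers to $\ell\to\infty$ and is uniform in all other variables.

\begin{theorem}[Anchored one-dimensional spiral wave]\label{thm:spiral}
Let $b$ be odd, with $b(x)=b_\beta(x-\ell)$ for $x\ge0$, so that the cylinder is slightly narrowed along $[-\ell,\ell]$. For all sufficiently large $\ell$, Eq.~\eqref{cable} has a solution with
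$$\bu(x,t+\tau)=\bu(-x,t)\qquad(x,t\in\R),$$
where $\tau=(2+o(1))\ell/c_f$. It has the form
$$\bu(x,0)=\sum_{n\ge0}\Phi\bigl((-1)^nx-p_n\bigr)+o(1),\qquad p_0=0,\quad p_{n+1}-p_n=(2+o(1))\ell.$$
\end{theorem}

If the emitted pulses are absorbed by two blocking ramps, we can show that the echo is started by a single pulse and survives perturbations of the initial value.

\begin{theorem}[Perpetual echo]\label{thm:echo}
Let $b$ be odd, with $b(x)=b_\beta(x-\ell)+b_1(x-\frac32\ell)$ for $x\ge0$. There is $\delta_*>0$ such that the following holds for all sufficiently large $\ell$. Let $\bu$ solve Eq.~\eqref{FHN} on $\cS_\rho$ with a continuous, not necessarily axisymmetric, initial value that satisfies $\|\bu(0)-\Phi(\cdot+p)\|_\infty\le\delta_*$ for some $p\ge2\ell$. Then there are times $t_j$ with $t_{j+1}-t_j=(2+o(1))\ell/c_f$ and
$$\bu(x,\theta,t_j)=\Phi\bigl((-1)^jx\bigr)+o(1)\qquad(j=0,1,2,\dots).$$
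\end{theorem}

Both theorems are proved in Section~\ref{sec:echo}. Our results are confined to the weakly excitable regime \eqref{param}. We give no lower bound on $\beta_*-\beta_0$, which we expect to be very small. We also leave open the existence of the unstable spiral wave that \cite{ER,CL,DL} observe on a homogeneous fiber.

\subsection{Outline of the arguments}

In the regime \eqref{param}, a pulse consists of two interfaces, a front and a back. We follow them with the decomposition of Carr and Pego \cite{CarrPego}. The back is driven by the amount of $w$ produced since the front passed, so the reduced equations contain a delay. Section~\ref{sec:fast} derives these equations and constructs $\Phi$ and $\bu^\beta$. We do not use \cite{Jon,Yan}, where $\alpha$ is held fixed.

A widening slows the front and compresses the pulse. At $\beta\approx\beta_c$ the width reaches $L$, and the attraction between the interfaces becomes significant. In Section~\ref{sec:thr}, a shooting argument yields a slope $\beta_*$ for which the solution leaves the ramp as a narrow, slow pulse. For $\beta$ just below $\beta_*$, this slow pulse travels for an arbitrarily long time before its interfaces separate. Meanwhile, the membrane behind it recovers.

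Section~\ref{sec:split} shows that the slow pulse then splits into two fast pulses, a scenario suggested by the computations in \cite{CL}. Its back reverses direction, and the excited interval spreads both ways. Eventually the middle of this interval drops to the resting branch, which creates two new backs. This step is not perturbative, and we treat it by comparison arguments.

Reflection is very sensitive to the state of the incoming pulse. But a pulse forgets its past, so after a long journey it is reflected just like $\bu^\beta$. This gives Theorem~\ref{thm:echo} and, with a fixed point argument, Theorem~\ref{thm:spiral}.

\subsection{Preliminaries and notation}

Until Section~\ref{sec:echo}, $o(1)$ refers to $\mu\to0$ and is uniform in $x,t,\beta$. The positive constants $c,C$ do not depend on $\mu$. Limits of solutions are locally uniform and taken along subsequences. Every large rectangle $\{|u|\le C,\ |w|\le C/\gamma\}$ is invariant. Hence our solutions are global and bounded, $|w_t|\le C\eps$, and $u_x,u_t$ are bounded after one unit of time.

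Write $f(u)=f_0(u)+\mu u(1-u)$, with $f_0(u)=u(1-u)(u-\frac12)$. For $0\le w\le w_m:=\sqrt3/36<0.05$, the equation $f_0(u)=w$ has roots $h_-(w)\le0<h_0(w)\le h_+(w)$. The last two merge at $w=w_m$, with value $u_m=\frac12+\frac{\sqrt3}6>\frac34$. Suppose that $w=w_0+o(1)$, $w_0\in[0,w_m]$, on a backward space-time neighborhood of $(y,t)$ whose size tends to infinity. Passing to the limit and comparing with $x$-independent solutions, we find
\begin{equation}\label{ode}
\begin{split}
&h_-(w_0)-o(1)\le u(y,t)\le h_+(w_0)+o(1),\\
&u(y,t)=h_+(w_0)+o(1)\quad\text{if $w_0\le0.04$ and $u\ge\tfrac34$ on the neighborhood}.
\end{split}
\end{equation}

We denote the $L^2$ product by $\langle\cdot,\cdot\rangle$. For small $\sigma>0$, let $\|h\|_y^2:=\int e^{-2\sigma|x-y|}h^2\,dx$. The first lemma describes solutions away from the interfaces.

\begin{lemma}[Relaxation]\label{lem:relax}
Let $(\bar u,\bar w)$ be a bounded $x$-independent solution. Suppose that $(f(u)-f(\bar u))(u-\bar u)\le-c_0(u-\bar u)^2$ for $|x-y|\le r$ during $[t_0,t]$, and that $\sigma$ is small in terms of $c_0>0$. Put
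$$E:=\bigl(\sqrt\eps+\|w-\bar w\|_y+|w(y)-\bar w|\bigr)\big|_{t_0}\,e^{-\eps\gamma(t-t_0)/2}+e^{-\sigma r}.$$
Then $|w-\bar w|\le CE$ at $(y,t)$. If $t\ge t_0+1$, then also
$$|u-\bar u|+|u_x|\le CE+Ce^{-c(t-t_0)}\|u(t_0)-\bar u(t_0)\|_y\quad\text{at }(y,t).$$
\end{lemma}

\begin{proof}
Set $\hat u=u-\bar u$ and $\hat w=w-\bar w$. Integration by parts gives
\begin{align*}
\tfrac12\tfrac d{dt}\|\hat u\|_y^2&\le-\tfrac{c_0}2\|\hat u\|_y^2-\langle\hat u,\hat w\rangle_y+Ce^{-2\sigma r},\\
\tfrac12\tfrac d{dt}\|\hat w\|_y^2&=\eps\langle\hat u,\hat w\rangle_y-\eps\gamma\|\hat w\|_y^2.
\end{align*}
The mixed terms cancel in $\eps\|\hat u\|_y^2+\|\hat w\|_y^2$, so $\|\hat w\|_y\le CE$. The first line then bounds $\|\hat u\|_y$, and parabolic smoothing makes this bound pointwise. Finally, integrate $\hat w_t+\eps\gamma\hat w=\eps\hat u$ at $y$.
\end{proof}

By convexity of $f$, the hypothesis holds with $c_0=\frac18$ whenever $u\le\frac14$ and $\bar u\le0$. We will use the zero solution, and the solutions starting at $(0,w_0)$ with $w_0\ge0$. The latter remain in the invariant sector $-3\bar w\le\bar u\le0$, and therefore
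\begin{equation}\label{sector}
0\le\bar w\le w_0.
\end{equation}

The kink $H(x)=(1+e^{-x/\sqrt2})^{-1}$ satisfies $H''+f_0(H)=0$, and $\kappa:=\|H'\|_{L^2}^{-2}=6\sqrt2$. For $x_1<x_2$, put
$$H_i=H(\cdot-x_i),\qquad U=H_1-H_2,\qquad d=x_2-x_1,\qquad q=e^{-d/\sqrt2}.$$
A direct computation gives
\begin{equation}\label{exact}
U_{xx}+f_0(U)=-3H_2(1-H_1)U=-\frac{3q}{1-q}\,U^2.
\end{equation}
A \textbf{decomposition} of $u$ is a representation $u=U+v$ with $\langle v,H_i'\rangle=0$ for $i=1,2$. By the Implicit Function Theorem it exists, is locally unique, and continues in time, so long as $d$ is large and $v$ is small near the $x_i$. We allow one of the $x_i$ to be infinite. The \textbf{bad set} is $\{x:|v|>\delta_0\}$, and $r(y,t)$ denotes its distance from $y$.

\begin{lemma}[Motion of interfaces]\label{lem:mod}
There are $\delta_0,\sigma>0$ with the following property. Suppose that $d\ge L/2$ and $r(x_i,\cdot)\ge1/\delta_0$ during $[t_0,t]$. If $t\ge t_0+1$ or $v(t_0)=0$, then for every $y$
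\begin{multline}\label{vest}
|v(y,t)|+|v_x(y,t)|+\|v(t)\|_y\le Ce^{-c(t-t_0)}\|v(t_0)\|_y\\
+C\sup_{t_0\le t'\le t}e^{-c(t-t')}\bigl(\mu+q(t')+\|w(t')\|_y+e^{-\sigma r(y,t')}\bigr).
\end{multline}
With $\vartheta_i=\mu+q+\|v\|_{x_i}+\|w\|_{x_i}$, the interfaces move according to
\begin{equation}\label{law}
\dot x_i=-b(x_i)+(-1)^i\bigl(\nu-\kappa q-\kappa\langle w,H_i'\rangle\bigr)
+O\bigl(\vartheta_i^2+\sqrt q\,\vartheta_i+\mu L^{-2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~\eqref{exact},
\begin{equation}\label{veq}
\begin{split}
v_t&=v_{xx}+f_0'(U)v+\dot x_1H_1'-\dot x_2H_2'+G,\\
G&=-\tfrac{3q}{1-q}U^2+\mu u(1-u)+bu_x-w+N,
\end{split}
\end{equation}
where $N=f_0(U+v)-f_0(U)-f_0'(U)v=O(v^2)$. Differentiating the orthogonality conditions, we obtain for $\{i,j\}=\{1,2\}$
\begin{equation}\label{proj}
(-1)^i\Bigl(\frac{\dot x_i}\kappa-\dot x_j\langle H_1',H_2'\rangle\Bigr)+\dot x_i\langle v,H_i''\rangle
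=\bigl\langle G+(f_0'(U)-f_0'(H_i))v,\,H_i'\bigr\rangle.
\end{equation}
Since $f_0'(1-H)=f_0'(H)$, we have $|f_0'(U)-f_0'(H_i)|H_i'\le C\sqrt q\,e^{-|x-x_i|/3}$. Also $\langle H_1',H_2'\rangle=O(dq)$ and $\vartheta_j\le e^{\sigma d}\vartheta_i$. Up to $O(\sqrt q)$, the products of $H_i'$ with $U^2$, $U(1-U)$ and $U_x$ equal $\frac13$, $\frac16$ and $(-1)^{i+1}/\kappa$. This gives Eq.~\eqref{law}.

The operator $-\p_x^2-f_0'(H)$ is nonnegative, with kernel spanned by $H'$ and a spectral gap. A partition of unity therefore yields
\begin{equation}\label{coercive}
\int h_x^2-f_0'(U)h^2\ge c\int h^2-C\sum_i\langle h,H_i'\rangle^2.
\end{equation}
Multiply Eq.~\eqref{veq} by $e^{-2\sigma|x-y|}v$ and apply Eq.~\eqref{coercive} to $h=e^{-\sigma|x-y|}v$, for which $|\langle h,H_i'\rangle|\le C\sigma\|v\|_y$. Off the bad set, $|N|\le C\delta_0|v|$, and the bad set contributes $O(e^{-2\sigma r})$. For the terms $\dot x_iH_i'$, use Eq.~\eqref{law}, the smallness of $\sqrt q+\|v\|_{x_i}$, and $e^{-\sigma|y-x_i|}\|\cdot\|_{x_i}\le\|\cdot\|_y$. Choosing first $\sigma$ and then $\delta_0$ small, we arrive at
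$$\tfrac d{dt}\|v\|_y^2\le-c\|v\|_y^2+C\bigl(\mu+q+\|w\|_y+e^{-\sigma r}\bigr)^2.$$
Integration and parabolic smoothing give Eq.~\eqref{vest}.
\end{proof}

We fix $K$ with $e^{-\sigma KL}\le\mu^2$ and introduce the \textbf{scaled variables}
$$T=\frac{\nu t}L,\quad X_i=\frac{x_i}L,\quad Y=\frac dL,\quad W=\frac{\kappa w}\nu,\quad B=\frac{b(x_2)}\nu,\quad
\lambda=\frac{\kappa q}\nu=e^{-L(Y-1)/\sqrt2}.$$
A prime on a scaled quantity denotes $d/dT$. Suppose that $\vartheta_i=O(\mu)$, and that $Y$ is bounded or $b$ vanishes at both interfaces. With $F_i=\langle W,H_i'\rangle$, Eq.~\eqref{law} becomes
\begin{equation}\label{scaled}
X_2'=1-B-\lambda-F_2+o(1),\qquad X_1'=-1-B+\lambda+F_1+o(1).
\end{equation}
By Eq.~\eqref{param}, $W'=k(u-\gamma w)$. Consider a scaled time interval of bounded length on which $v,w=O(\mu)$ at $x$ and the $|X_i'|$ are bounded away from zero. The increment of $W(x)$ over this interval is then
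\begin{equation}\label{passage}
k\,\bigl|\{T:x_1<x<x_2\}\bigr|+o(1).
\end{equation}

\section{The fast pulse and the incoming solution}\label{sec:fast}

The goal of this section is the following result.

\begin{proposition}[Incoming solution]\label{prop:in}
The pulse $\Phi$ and the solutions $\bu^\beta$ of Theorem~\ref{thm:refl} exist, and $\Phi$ decays exponentially. When normalized by $x_2(0)=-L^2$, the solution $\bu^\beta$ is unique and depends continuously on $\beta$, locally uniformly in $(x,t)$. Theorem~\ref{thm:refl}(i) holds.
\end{proposition}

\subsection{The reduced equations}

For a pair of interfaces moving to the right, define the \textbf{delay} $D$ and the quantity $Z$ by
$$X_2(T-D)=X_1(T),\qquad Z:=1-\tfrac k2D.$$
A solution is \textbf{regular} up to a given time if at all earlier times it has a decomposition with
$$\|v\|_\infty\le\delta_0,\qquad\lambda\le3,\qquad D\le3/k,\qquad k/8\le X_i'\le6.$$

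\begin{lemma}[Reduced equations]\label{lem:red}
A regular solution satisfies $v,w=O(\mu)$ and
\begin{align}
X_2'&=1-B-\lambda+o(1),& X_1'&=1-B-2Z+\lambda+o(1),\label{red}\\
\lambda'&=\sqrt2L\lambda\,(\lambda-Z+o(1)),& Z'&=\frac k2\Bigl(\frac{X_1'(T)}{X_2'(T-D)}-1\Bigr).\label{red2}
\end{align}
Moreover,
\begin{equation}\label{Z}
Z'\ge-\frac{kZ}{1-B}-o(1),\qquad Z\ge-o(1).
\end{equation}
Regularity can end only when one of the speeds $X_i'$ reaches $k/8$.
\end{lemma}

\begin{proof}
Call $y$ \emph{near} while it lies within $2KL$ of $[x_1,x_2]$. Each point is near for one interval of bounded scaled length. Before this interval, $w(y)=o(\mu)$ by Lemma~\ref{lem:relax} with $\bar u=\bar w=0$ and $r=KL$. In bounded scaled time, $w$ changes by $O(\eps L/\nu)=O(\mu)$. Thus $|w(y)|+\|w\|_y=O(\mu)$ when $y$ ceases to be near, and Lemma~\ref{lem:relax} gives $w(y)=O(\mu)$ afterwards. By Eq.~\eqref{vest}, $v=O(\mu)$.

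By Eq.~\eqref{passage}, $F_2=o(1)$ and $F_1=kD+o(1)$, which proves Eq.~\eqref{red}. Eq.~\eqref{red2} follows by differentiating the definitions of $\lambda$ and $D$. Since $B$ varies by $o(1)$ in bounded scaled time, we have $X_2'(T-D)\le1-B+o(1)$. Together with $X_1'\ge1-B-2Z-o(1)$, this gives the differential inequality for $Z$. Integrating from $T=-\infty$ gives $Z\ge-o(1)$. It follows that $\lambda\le2$, $D\le2/k+o(1)$ and $X_i'\le4+o(1)$, which proves the last claim.
\end{proof}

\begin{lemma}[Wide pulses]\label{lem:wide}
Suppose a regular solution has $\lambda,Z=o(1)$ on $[T_0-3/k,T_0]$. So long as $B\le\beta_c-\delta$ after $T_0$, with $\delta>0$ fixed, it remains regular, and
\begin{equation}\label{wide}
\lambda,Z=o(1),\qquad X_i'=1-B+o(1),\qquad Y=\tfrac2k(1-B)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
While $\lambda=o(1)$, Eqs.~\eqref{red} and \eqref{red2} give $Z'=-kZ/(1-B)+o(1)$, so $Z=o(1)$. Eq.~\eqref{wide} follows, because $Y=\int_{T-D}^TX_2'$. In particular $Y\ge1+2\delta/k-o(1)$. Hence $Y$ never falls to $1+\delta/k$, and $\lambda$ remains $o(1)$.
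\end{proof}

\subsection{Loss of memory}

\begin{lemma}[Uniqueness]\label{lem:uniq}
Let $b=b_\beta$ and $p\le-L^2$. There is at most one solution on $t\le0$ that has a decomposition with $x_2(0)=p$ and
\begin{equation}\label{class}
|v|,|w|\le\mu L,\qquad \nu/2\le\dot x_i\le2\nu,\qquad 4L\le d\le3L/k.
\end{equation}
\end{lemma}

\begin{proof}
Take two such solutions and write each in its own frame $y=x-x_2(t)$. Let $[h]$ be the difference between their values of a quantity $h$. Put $\|h\|_*=\|e^{y/L}h\|_{L^2}$, and write $\preceq$ for inequality up to a factor $CL^C$.

Lemma~\ref{lem:relax} with $t_0\to-\infty$ gives $|u|+|u_y|+|w|\le Ce^{-\sigma y/2}$ for $y\ge0$. Together with Eq.~\eqref{vest}, this shows that $\|v\|_*+\|v_y\|_*+\|w\|_*\preceq\mu$ and $\|u_y\|_*\preceq1$. Hence
$$A:=\sup_{t\le0}\Bigl(|[\dot x_1]|+|[\dot x_2]|+\frac\nu L|[d]|\Bigr),\qquad V:=\sup_{t\le0}\|[v]\|_*$$
are finite. We will show that $V\preceq A$ and $A\le CA/L$.

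\emph{The recovery variable.} Let $a_i(\tau)=x_i(t)-x_i(t-\tau)$ and
$$(Ih)(y,t):=\eps\int_0^\infty h(y+a_2(\tau),t-\tau)\,d\tau.$$
We have $a_2\ge\nu\tau/2$ and $|[a_2]|\le\tau A$, and a shift by $a_2$ multiplies $\|\cdot\|_*$ by $e^{-a_2/L}$. Therefore
$$\|Ih\|_*\preceq\mu\sup\|h\|_*,\qquad\|[Ih]\|_*\preceq\mu\sup\|[h]\|_*+A\sup\|h_y\|_*.$$
Now $w=IU+\tilde w$ with $\tilde w=I(v-\gamma w)$, and $|w_y|\le I|u_y|$. It follows that
\begin{equation}\label{dw}
\|\tilde w\|_*\preceq\mu^2,\qquad\|[w]\|_*\preceq A+\mu V,\qquad\|[\tilde w]\|_*\preceq\mu(A+V).
\end{equation}

\emph{The remainder.} Subtracting the two copies of Eq.~\eqref{veq}, we find
$$[v]_t=[v]_{yy}+(\dot x_2+b)[v]_y+\bigl(f_0'(U)+O(\mu L)\bigr)[v]+S.$$
The source $S$ consists of $-[w]$, the term $[b]u_y$, and terms of norm $\preceq|[\dot x_1]|+|[\dot x_2]|+\mu|[d]|$. The function $[b]$ is bounded by $C\nu|t|A$ and supported in $y\ge L^2+\nu|t|/2$, so $\|[b]u_y\|_*\le\mu^2A$. Furthermore, $\langle[v],H_2'\rangle=0$ and $|\langle[v],H_1'\rangle|\preceq\mu|[d]|\preceq A$. Applying Eq.~\eqref{coercive} to $e^{y/L}[v]$ gives
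$$\tfrac d{dt}\|[v]\|_*^2\le-c\|[v]\|_*^2+CL^C(A+\mu V)^2.$$
Thus $V\preceq A$.

\emph{The velocities.} Write Eq.~\eqref{proj} as
$$\dot x_i=(-1)^i\bigl(\nu-\kappa\langle IU,H_i'\rangle\bigr)+e_i.$$
Apart from $\langle\tilde w,H_i'\rangle$ and an exponentially small term containing $b$, each term of $e_i$ has either two factors of size $\preceq\mu$ or a factor $O(\sqrt q)=O(\mu^2)$. By Eq.~\eqref{dw}, $|[e_i]|\preceq\mu(A+V)+\mu^2|[d]|\preceq\mu A$.

Let $\Psi(z)=\int H(x-z)H'(x)\,dx$. This function decreases from $1$ to $0$, satisfies $\Psi(-z)=1-\Psi(z)$, and has an exponentially decaying derivative. We have
\begin{align*}
\langle IU,H_2'\rangle&=\eps\int_0^\infty\bigl(\Psi(a_2)-\Psi(a_1+d)\bigr)\,d\tau,\\
\langle IU,H_1'\rangle&=\eps\int_0^\infty\bigl(\Psi(a_2-d)-\Psi(a_1)\bigr)\,d\tau.
\end{align*}
The terms $\Psi(a_i)$ contribute differences of at most $C\eps\nu^{-2}A\le CA/L$. The contribution of $\Psi(a_1+d)$ is smaller, since $d\ge4L$. Hence $|[\dot x_2]|\le CA/L$.

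For the remaining term, interpolate linearly between the two solutions. The interpolated $a_2$ has slope in $[\nu/2,2\nu]$, so
$$\Bigl[\kappa\eps\int_0^\infty\Psi(a_2-d)\,d\tau\Bigr]=\omega(t)[d]+O\bigl(\sup|[\dot x_2]|\bigr),\qquad \frac{c\nu}L\le\omega\le\frac{C\nu}L.$$
Consequently $[\dot d]=-\omega[d]+O(A/L)$. As $[d]$ is bounded on $t\le0$, this implies $\frac\nu L|[d]|\le CA/L$, and then $|[\dot x_1]|\le CA/L$. Thus $A=V=0$, and $[w]=0$ by Eq.~\eqref{dw}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:in}}\label{sec:proof-in}

Let a pair with $Y=2/k$ move rigidly at speed $\nu$ until $x_2=-n$. At that moment, start a solution with $u=U$ and $w=\eps\int U\,dt$, the integral being taken over the past of the pair. With this prescribed past, the proofs of Lemmas~\ref{lem:red} and~\ref{lem:wide} apply unchanged. Shift time so that $x_2(0)=-L^2$, and let $n\to\infty$. The limit $\bu^\beta$ is regular and satisfies Eq.~\eqref{wide} for $t\le0$. By Lemma~\ref{lem:uniq} and compactness, it depends continuously on $\beta$.

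For $\beta=0$, Eq.~\eqref{wide} holds for all time. By Lemma~\ref{lem:uniq}, each time translate of $\bu^0$ is a space translate. Hence $\bu^0$ is a traveling wave, with speed $c_f=\nu(1+o(1))$. We normalize its profile $\Phi$ by $x_2=0$. It decays exponentially by Lemma~\ref{lem:relax}.

The velocities in Eq.~\eqref{proj} depend continuously on $\bu\in L^\infty$. A solution that stays close enough to translates of $\Phi$, well to the left of the ramp, therefore satisfies Eq.~\eqref{class}. This proves uniqueness of the incoming solution.

Finally, let $t_n\to-\infty$, or let $t_n\to+\infty$ and $\beta\le\beta_c-\delta$. By Lemma~\ref{lem:wide}, every limit of $\bu^\beta(x_2(t_n)+\cdot,t_n+\cdot)$ satisfies Eq.~\eqref{class} with $b=0$, and so equals $\Phi(x-c_ft)$. In particular $\dot x_2(t_n)\to c_f$. By Lemma~\ref{lem:relax}, the solution is uniformly small at large distances from $x_2$. The convergence is therefore uniform in $x$.\hfill$\Box$

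\section{The threshold between transmission and block}\label{sec:thr}

Put $s:=\sqrt{k/2}<\frac14$. This will be the scaled speed of the slow pulse.

\begin{proposition}[Conversion to a slow pulse]\label{prop:thr}
Theorem~\ref{thm:refl}(ii) holds. Furthermore, there are $\zeta>0$, independent of $\mu$, and $\beta_*=\beta_c+o(1)$ with the following property. For each $\beta<\beta_*$ sufficiently close to $\beta_*$, the solution $\bu^\beta$ is regular up to a \textbf{release time} $T_r(\beta)$, at which $\lambda=Z-\zeta$. From the time when $x_2=L^2$ until $T_r$,
\begin{equation}\label{slow}
Y=1+o(1),\qquad kD=2s+o(1).
\end{equation}
Moreover, $T_r(\beta)\to\infty$ as $\beta\uparrow\beta_*$.
\end{proposition}

\subsection{Narrow pulses}

\begin{lemma}[Width]\label{lem:width}
A regular solution satisfies $Y\ge1-o(1)$ and
\begin{equation}\label{width}
\tfrac2k(1-B)-CZ-o(1)\le Y\le\tfrac2k(1-B)(1-Z)+o(1).
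\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\lambda\le3$, and the upper bound from $Y=\int_{T-D}^TX_2'$. If $\lambda-Z$ exceeds a fixed positive number, then Eq.~\eqref{red2} drives $\lambda$ above $3$ in scaled time $O(1/L)$. Thus $\lambda\le Z+o(1)$ on $[T-D,T-L^{-1/2}]$. Integrating Eq.~\eqref{Z} backward gives $Z\le CZ(T)+o(1)$ on this interval. Hence $X_2'\ge1-B-CZ(T)-o(1)$ there, and the lower bound follows.
\end{proof}

\begin{lemma}[Speed of a narrow pulse]\label{lem:narrow}
Suppose a regular solution has $Y=1+o(1)$ on a scaled time interval whose length tends to infinity. At the end of the interval, $1-B-Z=m_B+o(1)$, where $m_B>0$ solves $m_B(m_B+B)=k/2$.
\end{lemma}

\begin{proof}
Move the endpoint to $T=0$ and pass to the limit. Then $B$ is constant, and both interfaces have the speed $m=1-B-Z=\frac k2D-B\in[k/8,6]$. For $T\le0$,
$$m'=\frac k2\Bigl(\frac{m(T)}{m(T-D)}-1\Bigr),\qquad\int_{T-D}^Tm=1.$$
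Let $\bar m=\sup m$. A limit of translates solves the same equations and attains $\bar m$ at $T=0$. It satisfies $(\bar m-m)'\ge-\frac k{2\bar m}(\bar m-m)$, which forces $m\equiv\bar m$ on $T\le0$. Then $\bar mD=1$, that is, $\bar m=m_B$. The same argument applies to $\inf m$.
\end{proof}

We need to continue a solution slightly beyond a time $T_0$ up to which it is regular. By Eq.~\eqref{passage}, near the interfaces $W(T_0)$ is within $o(1)$ of a Lipschitz function of $x/L$. Fix $\Lambda$. On $[T_0,T_0+L^{-1/2}]$, and while $\lambda\le\Lambda$, Lemma~\ref{lem:mod} gives $v=O(\mu)$, and $W$, $X_i$, $F_i$ change by $o(1)$. Therefore Eq.~\eqref{red} remains valid with $Z$ replaced by $Z(T_0)$, and
\begin{equation}\label{frozen}
\lambda'=\sqrt2L\lambda\,\bigl(\lambda-Z(T_0)+o(1)\bigr).
\end{equation}

\begin{lemma}[Collapse]\label{lem:collapse}
If a solution is regular up to a time at which $\lambda\ge Z+\zeta$, with $\zeta>0$ fixed, then it tends to zero uniformly as $t\to\infty$.
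\end{lemma}

\begin{proof}
By Eq.~\eqref{frozen}, $\lambda$ reaches any prescribed constant $\Lambda$ in scaled time $o(1)$. Call this moment $t=0$. For a further time $O(1/\mu)$ we have $|w|\le C\mu$, with $C$ independent of $\Lambda$.

We construct a supersolution. Let $\epsilon_1=\frac1{200}$ and $e(t)=\sqrt\mu\,\exp(-t/20)$. Starting from $U(0)$, keep the midpoint of the pair fixed, and set
$$\dot d=-\epsilon_1^2q+20e,\qquad u^+=U+\epsilon_1q+e.$$
Then $u(0)\le u^+(0)$ and $q\ge\Lambda\mu/12$, and $d$ reaches zero in time $O(1/\mu)$. By Eq.~\eqref{exact}, the defect $u^+_t-u^+_{xx}-bu^+_x-f(u^+)+w$ is at least
$$10e(H_1'+H_2')+3qU^2-\bigl(f_0(u^+)-f_0(U)\bigr)-2\epsilon_1^2q-\tfrac1{20}e-C\mu.$$
Where $U\notin[0.1,0.9]$, we have $f_0(u^+)-f_0(U)\le-\frac15(\epsilon_1q+e)$. Elsewhere, we use $f_0'\le\frac14$, $3U^2\ge0.03$, and $H_1'+H_2'\ge U(1-U)/\sqrt2\ge0.06$. In both cases the defect is positive for large $\Lambda$.

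Thus $u\le0.01$ on $\R$ when $d=0$. While $u\le\frac14$, Lemma~\ref{lem:relax} with $r=\infty$ keeps $w=O(\mu)$, and then $u\le0.01$ persists by comparison. The same lemma gives $\bu\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:thr}}

Let $\delta_1=k^2/100$. For $\zeta\le k/100$ to be chosen, put
$$\Xi:=\lambda-\max\{Z,2\zeta\}.$$
Suppose that a regular solution has $|B-\beta_c|\le2\delta_1$ and $\Xi\le\zeta$. Lemma~\ref{lem:width} gives $Z\le4\delta_1/k+o(1)$, and so by Eq.~\eqref{red}
\begin{equation}\label{critical}
X_1',X_2'\ge k/4.
\end{equation}

\emph{Block.} Let $\beta\ge\beta_c+\delta$, where we may assume $\delta\le\delta_1$. Lemma~\ref{lem:wide} applies until $B=\beta_c-\delta_1$. While $B$ rises further to $\beta_c+\delta$, Eq.~\eqref{critical} preserves regularity unless $\Xi$ reaches $\zeta$. But by Lemma~\ref{lem:width}, no solution is regular at $B=\beta_c+\delta$. Thus $\Xi$ reaches $\zeta$ before $x_2=z_0L^2$, and Lemma~\ref{lem:collapse} applies.

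\emph{A stopping time.} Choose $0<z_-<z_0<z_1<z_+<1$ with $g\ge1-\delta_1$ on $[z_-,z_+]$. Choose $\delta_2\le\delta_1$ so that $\beta g\le\beta_c-\delta_2$ outside $(z_-,z_1)$ whenever $|\beta-\beta_c|\le\delta_2$. We consider only such $\beta$. Let $T_1$ be the time when $x_2=z_1L^2$. If a regular solution has $\lambda\ge\zeta$ at a time $T\ge T_1$, then $Y=1+o(1)$, and Eq.~\eqref{width} gives $Z\ge c\delta_2$. Fix $\zeta$ so small that this implies $Z\ge3\zeta$.

We stop the solution when $\Xi=\zeta$ (\emph{collapse}), or when $T\ge T_1$ and $\Xi\le-\zeta$ (\emph{release}), whichever occurs first. Until then it is regular, with both speeds at least $k/4$. For $x_2\le z_-L^2$ this is Lemma~\ref{lem:wide}, and for $z_-L^2\le x_2\le z_+L^2$ it is Eq.~\eqref{critical}. If $x_2\ge z_+L^2$, then $T-T_1\ge cL$. Throughout $[T_1,T]$ we have $\lambda\ge\zeta$, hence $Y=1+o(1)$ and $|\lambda-Z|\le\zeta$. Lemma~\ref{lem:narrow} gives $X_i'\ge m_B-\zeta-o(1)$, and $m_B\ge k/2$ because $B\le\beta_c$. Since $m_0=s$, it also gives Eq.~\eqref{slow}.

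\emph{Shooting.} At a collapse, $\lambda\ge3\zeta$ and $\lambda-Z\ge\zeta$. At a release, either $T=T_1$ and $\Xi<-\zeta$, or $\lambda=Z-\zeta\ge2\zeta$. Since $Z'$ is bounded, Eq.~\eqref{red2} shows that $\Xi$ crosses the levels $\pm\zeta$ transversally. By continuous dependence, the slopes leading to collapse and those leading to release form disjoint, relatively open sets. For each fixed $\delta>0$, the first contains all $\beta\ge\beta_c+\delta$. By Lemma~\ref{lem:wide}, the second contains all $\beta\le\beta_c-\delta$.

Let $\beta_*$ be the smallest slope that does not lead to release. Then $\beta_*=\beta_c+o(1)$, and $\beta_*$ lies in neither set, so $\bu^{\beta_*}$ is never stopped. Every smaller slope leads to release. By continuous dependence, the release time tends to infinity as $\beta\uparrow\beta_*$.\hfill$\Box$

\section{Splitting of the slow pulse}\label{sec:split}

Together with Propositions~\ref{prop:in} and~\ref{prop:thr}, the next result completes the proof of Theorem~\ref{thm:refl}.

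\begin{proposition}[Splitting]\label{prop:split}
If the release time is sufficiently large, depending on $\mu$, then $\bu^\beta$ satisfies Eq.~\eqref{reflection}.
\end{proposition}

\subsection{Two fronts}

We first determine the \textbf{background}, meaning the value of $W$ that a resting point has after the release, until an interface approaches it. Ahead of the slow pulse, it is $o(1)$. In the region $x\ge2L^2$, the slow pulse leaves behind the value $W=2s+o(1)$, by Eqs.~\eqref{passage} and \eqref{slow}. At such a point, apply Lemma~\ref{lem:relax} with $r=KL$, from the time the back is $2KL$ away, to the solution starting at $(0,2s\nu/\kappa)$. By Eq.~\eqref{sector} and $\sqrt\eps=o(\mu)$, the background satisfies
\begin{equation}\label{background}
-o(1)\le W\le2s+o(1).
\end{equation}
We take the release so late that it occurs in $x\ge3\mu^{-2}$ and that, by Lemma~\ref{lem:relax}, the background is $o(1)$ on $x\le\mu^{-2}$. Then Eq.~\eqref{background} holds at every resting point.

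By Eq.~\eqref{frozen}, at scaled time $L^{-1/2}$ after the release we have
$$\lambda=o(1),\qquad X_2'=1+o(1),\qquad X_1'=-(1-2s)+o(1).$$
Both interfaces are now fronts moving outward. We reset the clock to $t=0$ at this moment. Let $t_x$ be the time at which a front passes $x$, with $t_x=0$ on $[x_1(0),x_2(0)]$. The \textbf{age} of $x$ is $a=(t-t_x)^+$.

Suppose that the fronts have scaled outward speeds in $[\frac14,2]$ and that the bad set stays at least $L^2$ behind them. As in Lemma~\ref{lem:red}, $v,w=O(\mu)$ near and ahead of the fronts. Since $|w_t|\le C\eps$,
\begin{equation}\label{age}
|w|\le C(\mu+\eps a).
\end{equation}
By Eqs.~\eqref{scaled}, \eqref{passage} and \eqref{background}, away from the ramp the outward speeds lie in
\begin{equation}\label{frontspeed}
[1-2s-o(1),\,1+o(1)].
\end{equation}
This improves the assumed bounds. The fronts are therefore controlled for as long as the bad set stays away from them.

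Let $t_1$ be the first time at which $u=\frac34$ at a point $y_1$ of age at least $L^2/\nu$. Where $u\ge\frac34$ and $\eps a$ is small, Eq.~\eqref{age} and comparison give $|u-1|<\delta_0$. Up to time $t_1$, the bad set is thus contained in $\{\eps a\ge c\}$. Eq.~\eqref{frontspeed} holds, and by Eq.~\eqref{vest}
\begin{equation}\label{collar}
u=1+o(1)\qquad\text{where }\tfrac12L^2\le\nu a\le3L^2.
\end{equation}

Let $\Omega$ solve $\dot\Omega=h_+(\Omega)-\gamma\Omega$ with $\Omega(0)=0$. Since $\gamma\le10$, it increases at a rate between $\frac14$ and $1$, and reaches $w_m$ at a finite time $\tau_m$.

\begin{lemma}[The excited interval]\label{lem:tent}
We have $\eps t_1\to\tau_m$. In the window $|t-t_1|\le L^3/\nu$,
$$w(x,t)=w_1(x)+o(1)\quad\text{on }\R,\qquad w_1(x):=\Omega\bigl(\tau_m(1-t_x/t_1)^+\bigr).$$
\end{lemma}

Here $w_1=0$ at points not reached by time $t_1$. Thus $w_1$ is a tent of height $w_m$, and on its sides $c\eps/\nu\le|w_1'|\le C\eps/\nu$.

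\begin{proof}
Fix a small $\delta>0$ and let $\eps t\le\tau_m-\delta$. At each $y$, apply Lemma~\ref{lem:relax} from age $L^2/\nu$ onward, with $r=L$ and the solution starting at $(1,0)$. That solution equals $(h_+(\Omega(\eps a)),\Omega(\eps a))+o(1)$. The hypothesis of the lemma holds so long as
$$u\ge\tfrac12\bigl(u_m+h_+(\Omega(\tau_m-\delta))\bigr)$$
at all points of age at least $L^2/(2\nu)$. Its conclusion is $u=h_+(\Omega(\eps a))+o(1)$ and $w=\Omega(\eps a)+o(1)$. With Eq.~\eqref{collar}, this improves the assumed bound. Hence $\eps t_1\ge\tau_m-\delta$.

Where $u\ge\frac34$ and $w\le0.05$, we have $w_t\ge\eps/4$. If $\eps t_1\ge\tau_m+\delta$, then $w\ge w_m+\delta/8$ on space-time boxes of unbounded size on which $u\ge\frac34$. There $u_t\le u_{xx}-\delta/9$, which is impossible for a bounded function. So $\eps t_1\to\tau_m$. The formula for $w$ follows from $|w_t|\le C\eps$ and $\eps L^3/\nu\to0$, as $\delta$ is arbitrary.
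\end{proof}

\subsection{Birth of two backs}

All times in this subsection lie in the window of Lemma~\ref{lem:tent}.

\begin{lemma}[A hole opens]\label{lem:hole}
For every fixed $M$, we have $u\le0$ on $[y_1-M,y_1+M]$ at some time $t_1+O(1)$.
\end{lemma}

\begin{proof}
The main point is to show that $w_1(y_1)\to w_m$. Since $u(t_1)$ has a local minimum at $y_1$ and $u_t\le0$ there, we know that $w(y_1,t_1)\ge f(\frac34)>0.046$.

The function $P=-u_t$ solves $P_t=P_{xx}+f'(u)P+w_t$. For $t\le t_1$ and $\nu a\ge L^2$, the source is at least $\eps/4$. In the region \eqref{collar} we have $f'(u)\le-\frac13$, so $P\ge c\eps-Ce^{-cL^2}$ on the curve $\nu a=2L^2$. By the maximum principle,
$$c\eps\le P\le C\qquad(\nu a\ge2L^2,\ t\le t_1).$$
For a test function $\phi$ supported in this region, Picone's inequality gives
\begin{equation}\label{picone}
\frac d{dt}\int\phi^2\log P\ge\int f'(u)\phi^2-\phi_x^2.
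\end{equation}

Let $w_1(y)\ge0.04$. Divide $[t_1-L^2,t_1]$ into about $\sqrt L$ equal intervals. Since $u$ decreases in time, on one of them $\int_{|x-y|\le L}e^{-|x-y|}u\,dx$ changes by $O(L^{-1/2})$. Uniformly on that interval, $u(y+\cdot,t)$ converges to a bounded solution $\psi\ge\frac34$ of $\psi''+f_0(\psi)=w_0$, where $w_0=\lim w_1(y)$. Average Eq.~\eqref{picone} over the interval. As $|\log P|\le CL$, we obtain $\int\phi_x^2-f_0'(\psi)\phi^2\ge0$ for all $\phi$. This excludes periodic and homoclinic $\psi$, for which $\psi'$ changes sign. It also excludes $\psi\equiv h_0<h_+$. Thus $\psi\equiv h_+(w_0)$, and by monotonicity in time
$$u(y,t_1-L^2)\ge h_+(w_1(y))-o(1).$$

Suppose that $\lim w_1(y_1)<w_m$. A constant slightly below $h_+(w_1(y_1))$ is then a subsolution on $|x-y_1|\le L^3$. During a time $L^2$, the boundary of this interval affects $u(y_1)$ only by $o(1)$. This contradicts $u(y_1,t_1)=\frac34<u_m$.

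Hence $u_m-u(y_1+\cdot,t_1+\cdot)$ converges to a nonzero solution of
$$\chi_t=\chi_{xx}+\chi^2\bigl(\tfrac{\sqrt3}2-\chi\bigr),$$
and $0\le\chi\le\frac{\sqrt3}2$ by Eq.~\eqref{ode}. We use the hair-trigger theorem of Aronson and Weinberger \cite{AW}. On the line, if a nonlinearity is positive between two zeros $0$ and $\chi_1$ and is at least $c\chi^3$ near $0$, then every nonzero solution with values in $[0,\chi_1]$ tends to $\chi_1$ locally uniformly. Since $u_m-\frac{\sqrt3}2<0$, the lemma follows.
\end{proof}

Fix a small $\eta>0$. The constants $c,C$ below do not depend on $\eta$, whereas $c_1,c_2,M,r_0$ and the $O(\cdot)$ bounds on times may. On $J=\{w_1\ge\eta/2\}$ we have $f(u)-w\le f_0(u)-\eta/4$, and $u\le h_+(\eta/4)$ by Eq.~\eqref{ode}. For small $c_1>0$, the solution of
$$\psi''+c_1\psi'+f_0(\psi)=\eta/4,\qquad\psi(0)=\psi'(0)=0,$$
increases to $h_+(\eta/4)$ over a finite distance $M$. For $c_1=0$ this follows from $\int_0^\psi f_0\le0$, and it persists by continuity. Extended by constants, this profile is a supersolution when it moves at any speed in $[0,c_1]$. We conclude:

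\medskip\noindent\textbf{(S)} \emph{If $u\le0$ on the $M$-neighborhood of an interval in $J$, then $u\le0$ persists on that interval and spreads at speed $c_1$, up to a distance $M$ from the ends of $J$.}
\medskip

The next lemma shows that the edge of the hole sharpens into a single interface. We state it for the right side. The left side is symmetric.

\begin{lemma}[A back forms]\label{lem:back}
For every large $r_0$, there are a time $t_2=t_1+O(L/\nu)$ and a point $\xi$ with $\eta\le w_1(\xi)\le2\eta+o(1)$ such that, for $t_2-1\le t\le t_2$,
$$|u-H(\cdot-\xi)+H_2|\le C\eta\ \text{ on }[\xi-4r_0,\infty),\qquad u\le0\ \text{ on }[\xi-4r_0,\xi-r_0].$$
The right front satisfies Eq.~\eqref{frontspeed} up to time $t_2$.
\end{lemma}

\begin{proof}
Let $y_2>y_1$ satisfy $w_1(y_2)=2\eta$, and consider the line $x=y_2+c_2(t-t_1)$. Choose $c_2$ small. By Lemma~\ref{lem:hole} and (S), the hole reaches the line within time $O(\nu/\eps)=O(L/\nu)$, while the line is still in $\{w_1\ge\frac32\eta\}$. So there is a first time $t_*>t_1$ at which $u=\frac34$ on the line. Until then, comparison gives $u\ge\frac34$ between the line and the region \eqref{collar}. The right front, treated as a single interface, remains controlled as before.

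Center the solution at this first contact and pass to the limit. We obtain an entire solution of $\tilde u_t=\tilde u_{xx}+f_0(\tilde u)-w_0$, with $w_0\in[\frac32\eta,2\eta]$ and $\tilde u(0,0)=\frac34$. By Eq.~\eqref{ode}, $h_-\le\tilde u\le h_+$, and $\tilde u\to h_+$ as $x-c_2t\to\infty$, uniformly in $t\le0$.

We use moving planes. Fix $y$, and let $\hat u\le h_+$ be another bounded entire solution with $\hat u\le\tilde u$ at $x=y$ for all $t\le0$. We claim that $\hat u\le\tilde u$ for all $x\ge y$, $t\le0$. Indeed, for very negative $t$, both functions are close to $h_+$ wherever $x\ge y$ and $\hat u>\tilde u$. Since $f_0'(h_+)<0$, the bounded quantity $\sup_{x\ge y}(\hat u-\tilde u)^+$ decays exponentially from $t=-\infty$, and so vanishes. The maximum principle extends this to $t\le0$.

The choice $\hat u=\tilde u(2y-x,t)$ shows that $\tilde u$ is nondecreasing in $x$. Next, let $\Gamma$ be the even stationary solution homoclinic to $h_+$. It has $\Gamma(0)<h_0$. If $\tilde u\ge h_0$ for all $t\le0$, then taking $\hat u=\Gamma(x-y)$ and $y\to-\infty$ gives $\tilde u\equiv h_+$, which is false. At some time, therefore, $\tilde u(-\infty)<h_0<\tilde u(+\infty)$.

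By the theorem of Fife and McLeod \cite{FM}, a solution of a bistable equation with such data converges uniformly to a traveling front. Here the front has the profile
$$h_-+(h_+-h_-)H\bigl((h_+-h_-)x\bigr)=H(x)+O(\eta),$$
and $h_-<0$. Take $t_2-t_*$ large and fixed, and let $\xi$ be the position of this front. The estimates then hold at bounded distances from $\xi$. Farther to the right, they follow from Eq.~\eqref{ode} at time $t_*$ and continuous dependence over the bounded time $t_2-t_*$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:split}}

From time $t_2-1$ on, we decompose the right half of the solution using the new back $x_1\approx\xi$ and the front $x_2$. Changing the decomposition moves $x_2$ only by an exponentially small amount. We allow any background satisfying Eq.~\eqref{background}, so that the argument also covers the mirror image of the left half.

\emph{Step 1: The bad set stays behind.} By (S) and Eq.~\eqref{ode}, $-C\eta\le u\le0$ on the part of $[\xi-3r_0-c_1(t-t_2),\,\xi-2r_0]$ where $w_1\le3\eta$. So long as the bad set does not meet $[\xi-2r_0,\infty)$, its distance from that half-line is at least $r_0+\min\{c_1(t-t_2),L^2\}$. For large $r_0$, Eq.~\eqref{vest} then gives $|v|\le C\eta<\delta_0$ on the half-line. The bad set therefore never meets it during the window, provided that $d\ge2L$. This last condition is verified in Steps 2 and 3.

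\emph{Step 2: The back catches up.} At time $t_2$, the delay satisfies $c\eta\le\mu D\le C\eta$. We claim that
\begin{equation}\label{catch}
cD\le X_1'\le CD\qquad\text{so long as }D\ge D_1,
\end{equation}
where $D_1>3/k$ is a large constant. By continuity, we may assume that so far $X_1'\ge1$ and $D$ has decreased.

Eq.~\eqref{age} gives $\|w\|_{x_1}\le C\mu D$. The initial term and the bad set contribute at most $C\eta$ to Eq.~\eqref{vest} for $t\le t_2+L^2$, when still $\mu D\ge c\eta$. Later they contribute less than $\mu^2$. Thus $\vartheta_1\le C\mu D$, and Eq.~\eqref{law} reads
$$X_1'=-1+F_1+O(\eta D)+o(1),\qquad F_1\le CD.$$
Between the passage of the front and that of the back, $w_t\ge\eps/4$. A point within distance $L$ of $x_1$ was passed by the back at most one scaled time unit ago, if at all. At such points $W\ge cD-C$; for those to the left of $x_1(t_2)$, this follows instead from Lemma~\ref{lem:tent}. Hence $F_1\ge cD-C$, which proves Eq.~\eqref{catch}.

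Since $D'=1-X_1'/X_2'(T-D)\le-cD$, the delay falls to $D_1$ within scaled time $O(L)$. This is well inside the window. Meanwhile $Y\ge D/2\ge2$.

\emph{Step 3: The pulse survives.} Once $D\le D_1$, we have $v,w=O(\mu)$ near the pair. So long as $Y\ge2$ and $X_1'\ge\frac12(1-4s)$, Eqs.~\eqref{scaled}, \eqref{passage} and \eqref{background} give, up to $o(1)$,
$$1-2s\le X_2'\le1,\qquad kD-1\le X_1'\le kD-1+2s.$$
Thus $D$ decreases when $kD>2+o(1)$ and increases when $kD<2-4s-o(1)$. Because $s<\frac14$, it follows that
$$X_1'\ge1-4s-o(1),\qquad Y\ge(1-2s)^2/s^2-o(1)\ge3.$$
The assumed bounds therefore persist.

\emph{Step 4: The middle stays at rest.} At time $t_3=t_1+L^3/\nu$ both pulses have formed. By (S), $u\le0$ on $J$ except within $M$ of its ends. With Step 1, this gives $u\le C\eta$ at all points between the backs that are at least $L$ away from them. At the points $y$ at least $2L$ away, apply Lemma~\ref{lem:relax} from time $t_3$, with $r=L$ and the solution starting at $(0,w_1(y))$. So long as $u\le\frac14$ nearby, Eq.~\eqref{sector} yields
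$$-o(1)\le w(y,t)\le w_1(y)+o(1).$$
The remaining points have $w=O(\mu)$, as in Lemma~\ref{lem:red}. The lower bound on $w$ preserves $u\le C\eta$ between the pulses, by comparison. The upper bound gives $u\ge-C\eta$ where $w_1\le3\eta$. As in Step 1, Eq.~\eqref{vest} then keeps the bad set inside $\{w_1\ge\eta\}$. Steps 3 and 4 thus hold jointly for all later times.

\emph{Step 5: Convergence.} The right pulse moves in a background of size $o(1)$. So does the left pulse, once it enters $x\le\mu^{-2}$. From then on, each obeys Eqs.~\eqref{red} and \eqref{red2} with $\lambda=o(1)$, and $Z$ decays to $o(1)$. The left pulse meets the ramp as a narrowing, with $-1\le B\le0$. It crosses by the proof of Lemma~\ref{lem:wide}.

As $t\to\infty$, every limit centered at either front satisfies Eq.~\eqref{class} with $b=0$, after reflection in the case of the left front. By Lemma~\ref{lem:uniq}, it equals $\Phi(x-c_ft)$. Away from the two pulses $u\le\frac14$, so Lemma~\ref{lem:relax} makes the convergence uniform, as in Subsection~\ref{sec:proof-in}.\hfill$\Box$

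\section{Echoes in a narrowed segment}\label{sec:echo}

We now fix $\mu$ and $\beta\in(\beta_0,\beta_*)$. Constants may depend on them, and $o(1)$ refers to $\ell\to\infty$. A pulse can meet a ramp in four ways. Moving outward, it is reflected by $b_\beta$ and blocked by $b_1$. Moving inward, it sees the slope $-\beta$ or $-1$ and the profile $g(1-\cdot)$, and is transmitted. We take $\mu$ small enough that Theorem~\ref{thm:refl} applies to both profiles.

\subsection{Trains of distant pulses}

\begin{lemma}[Ancient solutions]\label{lem:ancient}
There is $\delta_3>0$ with the following property. Consider a bounded solution of Eq.~\eqref{FHN} for $t\le0$, on a cylinder with $\rho\le1$ and at most one ramp. If it stays within $\delta_3$ of zero, it vanishes. If it stays within $\delta_3$ of translates of $\Phi$ located at least $2L^2$ before the ramp, it is the incoming solution. In the absence of a ramp, it is then the traveling pulse.
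\end{lemma}

\begin{proof}
The difference between the solution and any of its rotations has angular mean zero. Since $\rho\le1$ and $f'\le\frac13$, Poincar\'e's inequality in $\theta$ replaces the hypothesis of Lemma~\ref{lem:relax}. The energy estimate there, with $t_0\to-\infty$, shows that the difference vanishes. So the solution is axisymmetric. Now apply Lemma~\ref{lem:relax} in the first case and Lemma~\ref{lem:uniq} in the others.
\end{proof}

A \textbf{train} is a finite or infinite sum of widely separated translates of $\Phi(x)$ and $\Phi(-x)$. For a solution close to a train, the \textbf{position} of each pulse is the position of its front in the decomposition of the angular mean of $u$. The \textbf{error} is the $L^\infty$ distance from the solution to the train with these positions.

\begin{lemma}[Propagation of trains]\label{lem:train}
There is $\delta_*>0$ with the following property. Let $\ell\to\infty$, and consider solutions that start within $\delta_*$ of trains whose pulses are at distances tending to infinity from the ramps. Assume that the distances between pulses tend to infinity, and that only one pulse meets a ramp at a time.
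\begin{enumerate}[(i)]
\item At times tending to infinity at which the distances from all pulses to the ramps tend to infinity, the error is $o(1)$ and all speeds are $c_f+o(1)$.
\item A pulse that reaches a ramp is transmitted, blocked or reflected, just as the incoming solution is. After a time $o(\ell)$, the solution is within $o(1)$ of the resulting train, whose pulses are again at distances tending to infinity from the ramps.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r_1\ge2L^2$ so that each of the four incoming solutions has error at most $\delta_3/2$ while its pulse is at least $r_1$ before the ramp. Follow a solution until its error reaches $\delta_3$ or a pulse comes within $r_1$ of a ramp. Let $t_\ell$ be any time up to that moment.

Suppose that $t_\ell\to\infty$. For any points $y_\ell$, the translates $\bu(y_\ell+\cdot,t_\ell+\cdot)$ have a convergent subsequence, because $w(t)-e^{-\eps\gamma t}w(0)$ is uniformly Lipschitz. By Lemma~\ref{lem:ancient}, the limit is zero, a traveling pulse, or an incoming solution. Since $y_\ell$ is arbitrary, $\bu(t_\ell)$ is uniformly within $o(1)$ of its train, except that a pulse at bounded distance from a ramp is replaced by the incoming solution. In particular, the error is less than $\delta_3$.

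If $t_\ell$ stays bounded and the initial error tends to zero, then the error at $t_\ell$ is $o(1)$ by continuous dependence. Thus the error cannot reach $\delta_3$ along any sequence whose initial errors tend to zero. By contradiction, there is a fixed $\delta_*$ such that it cannot do so, for large $\ell$, when the initial error is at most $\delta_*$. This proves (i) up to the first encounter with a ramp. The speeds converge by Eq.~\eqref{proj}.

At the encounter, the solution is within $o(1)$ of the sum of an incoming solution and distant pulses. This sum solves the equation up to $o(1)$ on bounded time intervals. By Gr\"onwall's inequality, the approximation persists for a time that tends to infinity sufficiently slowly. Theorem~\ref{thm:refl} now gives (ii), and the argument starts anew.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:echo}}

By Lemma~\ref{lem:train}, the initial pulse crosses the two ramps on the left. It reaches $x=0$ at a time $t_0$, with error $o(1)$.

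Now consider any solution within $\delta_*$ of $\Phi$. Its pulse splits at the ramp at $\ell$. The transmitted pulse is blocked at $\frac32\ell$, while the reflected one is near $\frac12\ell$. After a total time $(2+o(1))\ell/c_f$, the reflected pulse reaches $x=0$, and the solution is within $o(1)$ of $\Phi(-x)$. These estimates are uniform over the $\delta_*$-neighborhood, since Lemma~\ref{lem:train} applies to every sequence of solutions. For large $\ell$, the final error is less than $\delta_*$. The cylinder is symmetric under $x\mapsto-x$, so the theorem follows by induction.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:spiral}}

Let $\mathcal K$ be the set of pairs $((d_n)_{n\ge0},\mathbf v)$ such that $d_n\in[\frac32\ell,\frac52\ell]$ and $\mathbf v:\R\to\R^2$ has $\|\mathbf v\|_\infty\le\delta_*$ and Lipschitz constant at most $C_1$. This set is convex. It is compact for coordinatewise convergence of $(d_n)$ and locally uniform convergence of $\mathbf v$. Given a point of $\mathcal K$, put $p_n=\sum_{j<n}d_j$ and solve Eq.~\eqref{cable} with
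$$\bu(x,0)=\sum_{n\ge0}\Phi\bigl((-1)^nx-p_n\bigr)+\mathbf v(x).$$

The pulses with $n\ge1$ lie outside the ramps and move outward. Neighbors moving in the same direction start at least $3\ell$ apart. By Lemma~\ref{lem:train}, their distances change by $o(\ell)$ in time $O(\ell)$, so that lemma continues to apply. The pulse with $n=0$ splits at the right ramp, and we keep the label $0$ for the transmitted pulse. Let $\tau=(2+o(1))\ell/c_f$ be the time at which the reflected pulse reaches $x=0$. At this time the error is $o(1)$, and pulse $n$ has position $(-1)^n(p_n+d_n^*)$, where $d_n^*=(2+o(1))\ell$ uniformly in $n$.

Let $\mathbf v^*$ be the mirror image of the difference between $\bu(\tau)$ and its train. Parabolic smoothing and the equation for $w$ bound its Lipschitz constant by $C+C(1+C_1)e^{-\eps\gamma\tau}$. Choose $C_1$ large, and then $\ell$ large. The map $((d_n),\mathbf v)\mapsto((d_n^*),\mathbf v^*)$ then sends $\mathcal K$ into itself. It is continuous, because bounded solutions and the positions of their pulses depend continuously on the data in the locally uniform topology, and the reflected pulse crosses $x=0$ with nonzero speed.

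By the Schauder-Tychonoff theorem, the map has a fixed point. At this point $p_n+d_n^*=p_{n+1}$ and $\mathbf v^*=\mathbf v$, which says that $\bu(-x,\tau)=\bu(x,0)$. Since $b$ is odd, the solution extends to all $t\in\R$ with $\bu(x,t+\tau)=\bu(-x,t)$.\hfill$\Box$

\end{document}
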